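\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Lenard's bound and absence of Bose--Einstein condensation\\ in the Tonks--Girardeau gas with arbitrary potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ impenetrable bosons on the line in an arbitrary external potential, which may be rough, random or time dependent. For every state that comes from a Slater determinant, and every mixture of such states, we show that no one-particle mode holds more than $C\sqrt N$ particles, where $C$ is an absolute constant. This is the order found by Lenard in the homogeneous ground state, so the bound is optimal up to the constant. Moreover, a Slater determinant can reach this order only if its number fluctuations match those of the Fermi sea.
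\end{abstract}

\section{Introduction}

Strongly repulsive bosons in one dimension are not expected to condense, even at zero temperature. General arguments to this effect require an a priori bound on density fluctuations and are tied to equilibrium \cite{PS}. Much more is known about impenetrable bosons, the Tonks--Girardeau gas, on a ring without external potential. Schultz \cite{Sch} ruled out condensation in the ground state, and Lenard \cite{Len}, using an inequality of Szeg\H{o}, bounded the largest occupation number by a constant times $\sqrt N$. This is the true order \cite{Wid,CK}. These results rest on translation invariance, which makes the density matrix a Toeplitz determinant.

Experiments take place in traps and often far from equilibrium, and it is a long-standing question whether Lenard's exponent survives there. Early numerics for the harmonic trap suggested the larger exponent $0.59$ \cite{GWT}, raising the possibility that it depends on the potential \cite{FFGW1}. Later work found $1/2$ in the harmonic trap \cite{Pap,FFGW2}, in lattice gases with other traps \cite{RM1}, and in the quasi-condensates that form when a Mott insulator expands \cite{RM2} (see \cite{Vid} for the experiment). Conformal field theory predicts the same for slowly varying traps \cite{BD}. Rigorous results are scarce. For the harmonic trap, the bulk asymptotics of the density matrix follow from work on Hankel determinants \cite{Kra,CF}. For random potentials, Seiringer and Warzel \cite{SeW} excluded condensation under the hypothesis that the one-particle eigenfunctions are localized. For a general potential, or a general time evolution, we know of no published proof even that the condensate fraction tends to zero. Here we prove Lenard's bound in all these situations at once.

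We build on the key idea of \cite{SeW}, which in turn draws on \cite{SiW}. The bosonic density matrix is a matrix element of the adjugate of a Hermitian contraction. Contractivity allows one to discard the non-local part of this determinant at a cost independent of $N$, keeping only a quantity that measures how well the orbitals connect the two points. In \cite{SeW} this is done with Hadamard's inequality, after sorting the orbitals by where they are localized. We use Jensen's formula instead, which needs no localization and turns out to lose no power of $N$. \\

The system consists of $N$ bosons with the formal Hamiltonian
\begin{equation}\label{eq:ham}
\mathcal H=\sum_{j=1}^N\Big(-\frac{\partial^2}{\partial x_j^2}+V(x_j,t)\Big)+g\sum_{j<k}\delta(x_j-x_k)
\end{equation}
in the limit $g\to\infty$. By Girardeau's mapping \cite{Gir}, it is unitarily equivalent to free fermions in the same potential. If $\varphi_1,\dots,\varphi_N\in L^2(\R)$ are orthonormal \emph{orbitals}, their Slater determinant corresponds to
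\begin{equation}\label{eq:state}
\Psi(x_1,\dots,x_N)=\frac1{\sqrt{N!}}\,\det\big(\varphi_j(x_k)\big)_{j,k=1}^N\prod_{j<k}\sign(x_k-x_j)\,.
\end{equation}
We call \eqref{eq:state} a \emph{Girardeau state}. One-particle eigenfunctions give eigenstates of $\mathcal H$, and solutions of the time-dependent one-particle equation give solutions of the many-body equation \cite{GW}. Boxes and rings are included by extending the orbitals by zero. (On a ring with $N$ even the orbitals are antiperiodic.) Orthonormality is the only property of the orbitals that we use.

Let $\varphi(x)\in\C^N$ be the column vector with entries $\varphi_j(x)$, for fixed Borel representatives. The density is $\varrho(x)=\|\varphi(x)\|^2$, and $\nu(X)=\int_X\varrho(x)\,dx$ is the mean number of particles in $X$. For $-\infty\le x\le y\le\infty$ we put
\begin{equation}\label{eq:K}
K(x,y):=1-2\int_x^y\varphi(z)\varphi(z)^*\,dz\,.
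\end{equation}
This $N\times N$ matrix is Hermitian, and $\|K(x,y)\|\le1$ because $\int_\R\varphi\varphi^*=1$. Our results involve two quantities.
\begin{enumerate}
\item The {\bf one-particle density matrix} $\gamma$ is the positive operator of trace $N$ with kernel
\[
\gamma(x,y)=N\int\Psi(x,x_2,\dots,x_N)\,\overline{\Psi(y,x_2,\dots,x_N)}\,dx_2\cdots dx_N\,.
\]
Its eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ are the occupation numbers, and Bose--Einstein condensation (BEC) means that $\lambda_1$ is of order $N$ \cite{PO}. For $x<y$ the sign factors combine to $\prod_{k\ge2}(1-2\cdot1_{(x,y)}(x_k))$. Expanding both determinants along the first column and integrating with Andr\'eief's identity gives \cite{PB,SeW}
\begin{equation}\label{eq:adj}
\gamma(x,y)=\big\langle\varphi(y),\adj K(x,y)\,\varphi(x)\big\rangle\qquad(x<y)\,.
\end{equation}
Here $\adj K$ is the adjugate, which equals $(\det K)K^{-1}$ if $K$ is invertible.

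\item The {\bf number variance} $\Sigma(x,y)=\Sigma(y,x)$ is the variance of the number of particles between $x$ and $y$. Since $|\Psi|^2$ is a determinantal point process,
\begin{equation}\label{eq:var}
\Sigma(x,y)=\tfrac14\tr\big(1-K(x,y)^2\big)\qquad(x\le y)\,.
\end{equation}
\end{enumerate}
Throughout, $C$ denotes a finite absolute constant whose value may change from line to line.

\section{Results}

\subsection{Absence of BEC and first consequences}

Our main result bounds the occupation of any mode by the square root of the number of particles in its support.

\begin{theorem}\label{thm:main}
For every $N$, every Girardeau state, every Borel set $X\subset\R$ and every $\psi\in L^2(X)$,
\begin{equation}\label{eq:main}
\iint_{X\times X}|\psi(x)|\,|\gamma(x,y)|\,|\psi(y)|\,dx\,dy\le C\sqrt{\nu(X)}\;\|\psi\|_2^2\,.
\end{equation}
In particular, $\lambda_1\le C\sqrt N$.
\end{theorem}

The proof occupies Sections~\ref{sec:adj} and~\ref{sec:bec}. The bound is optimal up to the constant, since $\lambda_1/\sqrt N\to1.54\ldots$ for the ground state on a ring \cite{CK}. We do not determine the best constant. There is no matching lower bound in this generality, because orbitals supported in disjoint intervals give $\lambda_1=1$. The determinantal form of \eqref{eq:state} is essential: every bosonic wave function, including a pure condensate, is the sign factor times some antisymmetric function.

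Since $C$ does not depend on the orbitals, the theorem extends to mixed states and to the lattice. The two corollaries below are proved in Appendix~\ref{app}.

\begin{corollary}\label{cor:mix}
The bound \eqref{eq:main} holds for every statistical mixture of Girardeau states, and, with sums in place of integrals, for their analogues on $\mathbb Z$. In particular, $\lambda_1\le C\sqrt N$ holds
\begin{enumerate}
\item in the canonical Gibbs state of \eqref{eq:ham}, for any static potential and any temperature at which this state exists;
\item at all times, if a Girardeau state or a mixture of them evolves under \eqref{eq:ham};
\item in the corresponding states of hard-core bosons on a finite chain with arbitrary nearest-neighbor hopping amplitudes and on-site potentials, i.e., of the inhomogeneous $XX$ chain.
\end{enumerate}
\end{corollary}

Thus no time-dependent potential, however finely tuned, can turn a Mott insulator of impenetrable bosons into a condensate. The quasi-condensates produced by free expansion in \cite{RM2} already have the largest possible order.

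The local form of \eqref{eq:main} also controls the decay of correlations and the momentum distribution.

\begin{corollary}\label{cor:mom}
Every Girardeau state has the following properties.
\begin{enumerate}
\item If $I$ is an interval of length $R$ with mean density $\rho=\nu(I)/R$, then
\begin{equation}\label{eq:decay}
\frac1{R^2}\iint_{I\times I}|\gamma(x,y)|\,dx\,dy\le C\sqrt{\frac\rho R}\,.
\end{equation}
\item If the orbitals are supported in an interval of length $L$, the expected number of particles with momentum in any given interval of length $\delta$ is at most $C\sqrt{N(1+L\delta)}$.
\end{enumerate}
\end{corollary}

By \eqref{eq:decay}, correlations decay on average at least like $|x-y|^{-1/2}$, as they do in the homogeneous ground state. This covers random and quasi-periodic potentials at all energies, whatever the spectral type. When localization holds, the exponential bounds of \cite{SeW} are of course much stronger. The second statement excludes the generalized condensation in momentum space considered in \cite{Gir}: in the thermodynamic limit at density $\rho$, a momentum window of width $\delta$ holds at most a fraction $C\sqrt{\delta/\rho}$ of the particles.

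\subsection{Quasi-condensation and number fluctuations}

In the Fermi sea, an interval that contains $n$ particles on average has number variance $\pi^{-2}\ln n+O(1)$ \cite{DM}. Any departure from this law, in either direction, suppresses the bosonic correlations.

\begin{theorem}\label{thm:rigid}
In the setting of Theorem~\ref{thm:main}, suppose that $n:=\nu(X)>0$. Then
\begin{equation}\label{eq:rigid}
\iint_{X\times X}|\psi(x)|\,|\gamma(x,y)|\,|\psi(y)|\,\exp\Big(\frac1{24}\Big|\Sigma(x,y)-\frac{\ln n}{\pi^2}\Big|\Big)\,dx\,dy\le C\sqrt n\;\|\psi\|_2^2\,.
\end{equation}
\end{theorem}

This contains Theorem~\ref{thm:main}, and it is the form that we prove in Section~\ref{sec:bec}. It also describes the states that come close to the bound. If $\lambda_1\ge\varepsilon\sqrt N$ and $\psi$ is the top eigenfunction, then at least half of $\langle\psi,\gamma\psi\rangle$ comes from pairs with
\[
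\big|\Sigma(x,y)-\pi^{-2}\ln N\big|\le24\ln(2C/\varepsilon)\,.
\]
If instead $\Sigma\le(\pi^{-2}-\delta)\ln N$ for all intervals, then $\lambda_1\le CN^{1/2-\delta/24}$.

\subsection{Absence of fragmented condensation}

A bound on $\lambda_1$ leaves open whether a macroscopic number of particles could be shared among $O(\sqrt N)$ modes. This does not happen either.

\begin{theorem}\label{thm:frag}
Every Girardeau state satisfies $\tr\gamma^2\le CN(1+\ln N)^{3/2}$. Consequently, for all $k\ge1$,
\begin{equation}\label{eq:frag}
\lambda_1+\dots+\lambda_k\le C\sqrt{Nk}\;(1+\ln N)^{3/4}\,.
\end{equation}
\end{theorem}

At least a constant times $N(1+\ln N)^{-3/2}$ modes are therefore needed to hold half of the particles. The $|x-y|^{-1/2}$ law on the ring corresponds to $\tr\gamma^2$ of order $N\ln N$, so at most the power of the logarithm can be improved. We do not know whether it can be lowered to one. The proof is in Section~\ref{sec:frag}.

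\section{Proof of a bound on adjugate matrices}\label{sec:adj}

In this section $K$ is any Hermitian $N\times N$ matrix with $\|K\|\le1$, and $u,v\in\C^N$ are unit vectors. We measure how well $K$ connects $u$ and $v$ by
\begin{equation}\label{eq:G}
G:=\Big(\int_{-1}^1s^2(1-s^2)^2\,\big|\langle u,(1-sK)^{-1}v\rangle\big|^2\,ds\Big)^{1/2}.
\end{equation}
Since $\|(1-sK)^{-1}\|\le(1-|s|)^{-1}$, we have $G\le2$.

A \emph{weight} is a measurable function $p$ on $[0,1]$ with $0\le p(r)\le3r$. To a weight we associate a function $f_p$ on $[-1,1]$ and a number $\kappa_p$,
\begin{equation}\label{eq:fp}
f_p(\mu):=-\int_0^1\ln\max\{r,|\mu|\}\;p(r)\,dr\,,\qquad
\kappa_p:=\int_0^1\big(\tfrac12-\Omega(r)\big)\,p(r)\,dr\,,
\end{equation}
where $\Omega(r):=4\pi^{-2}\sum_{k\ \rm odd}r^k/k^2$. The function $\Omega$ increases from $\Omega(0)=0$ to $\Omega(1)=\frac12$, so $0\le\kappa_p\le1$.

The following estimate takes the place of the Hadamard bound of \cite{SeW,SiW}. As there, the constant is independent of the dimension.

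\begin{proposition}\label{prop:adj}
For every weight $p$,
\begin{equation}\label{eq:prop}
\big|\langle u,\adj K\,v\rangle\big|\le C\sqrt G\,\exp\Big(-\frac1{24}\big|\tr f_p(K)+\kappa_p\ln G\big|\Big)\,.
\end{equation}
If $G=0$, the left side vanishes.
\end{proposition}

Let $a$ denote the left side of \eqref{eq:prop}, and put
\begin{equation}
g(z):=\langle u,(K-z)^{-1}v\rangle\,,\qquad P(z):=\langle u,\adj(K-z)\,v\rangle=\det(K-z)\,g(z)\,.
\end{equation}
Then $P$ is a polynomial with $|P(0)|=a$, and $g$ is rational with only real poles. Moreover,
\begin{equation}\label{eq:gs}
g(1/s)=-s\,\langle u,(1-sK)^{-1}v\rangle\qquad(0<|s|<1)\,.
\end{equation}
If $G=0$, then $g\equiv0$ and hence $a=0$. From now on we may assume that $a>0$ and $G>0$.

Write $\langle\,\cdot\,\rangle_r$ for the mean of a function over the circle $|z|=r$, and let $\mu_1,\dots,\mu_N$ be the eigenvalues of $K$. By Jensen's formula,
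\begin{equation}\label{eq:J}
J(r):=\langle\ln|P|\rangle_r=\langle\ln|g|\rangle_r+\sum_{j=1}^N\ln\max\{r,|\mu_j|\}
\end{equation}
is non-decreasing in $r$, and $J(r)\ge\ln a$. Because $K$ is a contraction, the sum vanishes at $r=1$. The determinant thus drops out, and $\ln a\le\langle\ln|g|\rangle_1$.

To estimate $g$ on the unit circle we use
\begin{equation}
\omega(z):=\frac1\pi\Big|\arg\frac{1+z}{1-z}\Big|\,,\qquad z\in\C\setminus\R\,.
\end{equation}
In each half-plane this is the bounded harmonic function with boundary values $1_{\{|t|>1\}}$. It equals $\frac12$ on the unit circle, which is the source of the square root in \eqref{eq:prop}. The expansion $\arg\frac{1+z}{1-z}=2\sum_{k\ \rm odd}k^{-1}r^k\sin k\theta$ for $z=re^{i\theta}$ shows that $\langle\omega\rangle_r=\Omega(r)$ for $r\le1$.

\begin{lemma}\label{lem:major}
There is a harmonic function $h\ge0$ on $\C\setminus\R$ such that
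\begin{equation}\label{eq:S}
S:=h+\omega\ln G-\ln|g|\ge0\quad\text{on }\C\setminus\R\,,
\end{equation}
and $\langle h\rangle_r\le C+2\ln(1/r)$ for $0<r\le1$.
\end{lemma}

\begin{proof}
Let $\Pi_z(dt)=\pi^{-1}|\im z|\,|t-z|^{-2}\,dt$ be the Poisson measure on $\R$. For $\zeta\in\C$,
\[
\int\ln|t-\zeta|\,\Pi_z(dt)=\ln\max\{|z-\zeta|,|z-\bar\zeta|\}\ge\ln|z-\zeta|\,,
\]
with equality for real $\zeta$. Factoring $g$ and recalling that its poles are real, we get $\ln|g(z)|\le\int\ln|g|\,d\Pi_z$. Define $w(t):=|g(t)|$ for $|t|\le1$ and $w(t):=|g(t)|/G$ for $|t|>1$, and let
\[
h(z):=\int\ln\max\{1,w\}\,d\Pi_z\,.
\]
Since $\Pi_z(\{|t|>1\})=\omega(z)$, this gives \eqref{eq:S}.

To bound $h$ we show that
\begin{equation}\label{eq:sqrtw}
\int_\R\sqrt{w(t)}\,\frac{dt}{1+t^2}\le C\,.
\end{equation}
For $|t|>1$ substitute $t=1/s$. By \eqref{eq:G} and \eqref{eq:gs}, $\int_{-1}^1w(1/s)^2(1-s^2)^2\,ds=1$. H\"older's inequality then yields
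\[
\int_{-1}^1\sqrt{w(1/s)}\,ds\le\Big(\int_{-1}^1(1-s^2)^{-2/3}\,ds\Big)^{3/4}<\infty\,.
\]
For $|t|\le1$ we use polarization. It writes $g$ as a linear combination, with coefficients of modulus at most one, of four functions $m(t)=\sum_jc_j/(\mu_j-t)$ with $c_j\ge0$ and $\sum_jc_j=1$. Boole's identity (see \cite{Loo}) states that for such a function and $y>0$, the set $\{t\in\R:|m(t)|>y\}$ has Lebesgue measure $2/y$. Hence
\[
\int_{-1}^1\sqrt{|m(t)|}\,dt\le\int_0^\infty\min\{2,2y^{-2}\}\,dy=4\,,
\]
and \eqref{eq:sqrtw} follows.

For $|z|\le1$ the density of $\Pi_z$ is at most $5/(\pi|\im z|(1+t^2))$. By concavity of the logarithm and \eqref{eq:sqrtw},
\[
h(z)\le2\ln\int(1+\sqrt w)\,d\Pi_z\le C+2\ln\frac1{|\im z|}\,.
\]
Averaging over $|z|=r$ completes the proof.
\end{proof}

The function $S$ is superharmonic on $\C\setminus\R$. Its mean over the unit circle controls it on the whole disc.

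\begin{lemma}\label{lem:harnack}
If $S\ge0$ is superharmonic on $\C\setminus\R$, then $\int_0^1\langle S\rangle_r\,r\,dr\le8\,\langle S\rangle_1$.
\end{lemma}

\begin{proof}
Let $\zeta=e^{i\theta}$ with $0<\theta<\pi$. The map $z\mapsto(z-\zeta)/(z-\bar\zeta)$ takes the upper half-plane conformally onto the unit disc, sends $\zeta$ to $0$, and has Jacobian $4\sin^2\theta\,|z-\bar\zeta|^{-4}$. With $dA$ denoting area, the mean value inequality on the disc gives
\[
S(e^{i\theta})\ge\frac1\pi\int_{\im z>0}S(z)\,\frac{4\sin^2\theta}{|z-\bar\zeta|^4}\,dA(z)\ge\frac{\sin^2\theta}{4\pi}\int_{\im z>0,\ |z|<1}S\,dA\,.
\]
Integrate over $\theta$ and add the same bound for the lower half-plane. The result is $2\pi\langle S\rangle_1\ge\frac18\int_{|z|<1}S\,dA$, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adj}]
Inserting \eqref{eq:S} in \eqref{eq:J}, we have for $0<r\le1$
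\begin{equation}\label{eq:J2}
J(r)=\Omega(r)\ln G+\langle h\rangle_r-\langle S\rangle_r+\sum_j\ln\max\{r,|\mu_j|\}\,.
\end{equation}
Define the deficit
\begin{equation}\label{eq:D}
D:=\tfrac12\ln G+\langle h\rangle_1-\ln a=\langle S\rangle_1+\big(J(1)-\ln a\big)\,,
\end{equation}
where the equality is \eqref{eq:J2} at $r=1$. Both terms on the right are non-negative. Therefore
\[
0\le\langle S\rangle_1\le D\,,\qquad0\le J(1)-J(r)\le D\,.
\]
Now integrate $J(1)-J(r)$ against $p(r)\,dr$. By \eqref{eq:J2} and \eqref{eq:fp},
\begin{align*}
\tr f_p(K)+\kappa_p\ln G={}&\int_0^1\big(J(1)-J(r)+\langle S\rangle_1\big)\,p(r)\,dr-\int_0^1\langle S\rangle_r\,p(r)\,dr\\
&+\int_0^1\big(\langle h\rangle_r-\langle h\rangle_1\big)\,p(r)\,dr\,.
\end{align*}
The first integral lies in $[0,3D]$. The second lies in $[0,24D]$ by Lemma~\ref{lem:harnack}. The third is bounded in modulus by $C$, by Lemma~\ref{lem:major}. Hence
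\[
\big|\tr f_p(K)+\kappa_p\ln G\big|\le24D+C\,.
\]
Since $a=\sqrt G\,e^{\langle h\rangle_1-D}\le C\sqrt G\,e^{-D}$ by \eqref{eq:D}, this proves \eqref{eq:prop}.
\end{proof}

\section{Proof of the absence of BEC}\label{sec:bec}

We return to a Girardeau state. Let
\[
\T:=\{(x,y)\in\R^2:\ x<y,\ \varrho(x)\varrho(y)>0\}\,,\qquad\nu_2:=\nu\otimes\nu\,.
\]
For $(x,y)\in\T$, let $G(x,y)$ be the quantity \eqref{eq:G} for $K=K(x,y)$, $u=\varphi(y)/\sqrt{\varrho(y)}$ and $v=\varphi(x)/\sqrt{\varrho(x)}$. By \eqref{eq:adj}, the left side of \eqref{eq:prop} is then
\[
a(x,y):=\frac{|\gamma(x,y)|}{\sqrt{\varrho(x)\varrho(y)}}\,.
\]

We apply Proposition~\ref{prop:adj} with the two weights
\begin{equation}
p_1(r):=2r\,,\qquad p_2(r):=4r\int_{-1}^1\frac{s^2(1-s^2)^2}{(1-s^2r^2)^2}\,ds\le\tfrac83\,r\,.
\end{equation}
The even function $f_p$ is determined by $f_p(1)=0$ and $-\mu f_p'(\mu)=\int_0^\mu p(r)\,dr$ for $0<\mu<1$. This gives
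\begin{equation}\label{eq:f12}
f_{p_1}(\mu)=\tfrac12(1-\mu^2)\,,\qquad f_{p_2}(\mu)=\int_{-1}^1(1-s^2)^2\ln\frac{1-s^2\mu^2}{1-s^2}\,ds\,.
\end{equation}
By \eqref{eq:var}, $\tr f_{p_1}(K(x,y))=2\Sigma(x,y)$. The identity $\frac1{k^2(k+2)}=\frac1{2k^2}-\frac14(\frac1k-\frac1{k+2})$ shows that
\[
\kappa_{p_1}=\frac12-\frac8{\pi^2}\sum_{k\ \rm odd}\frac1{k^2(k+2)}=\frac12-\frac8{\pi^2}\Big(\frac{\pi^2}{16}-\frac14\Big)=\frac2{\pi^2}\,.
\]
For the second weight we abbreviate
\[
F(x,y):=\tr f_{p_2}(K(x,y))\,,\qquad\kappa:=\kappa_{p_2}\in[0,1]\,.
\]
The geometric mean of the two instances of \eqref{eq:prop} is
\begin{equation}\label{eq:point}
a\le C\sqrt G\,\exp\Big(-\frac1{48}\big|F+\kappa\ln G\big|-\frac1{24}\Big|\Sigma+\frac{\ln G}{\pi^2}\Big|\Big)\qquad\text{on }\T\,.
\end{equation}

The weight $p_2$ was chosen so that $G^2$ is a mixed derivative of $F$. Derivative formulas of this kind are standard for determinants on intervals, cf.~\cite{JMMS}.

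\begin{lemma}\label{lem:mixed}
For $-\infty\le x\le x'\le y\le y'\le\infty$,
\begin{equation}\label{eq:mixed}
F(x,y)+F(x',y')-F(x',y)-F(x,y')=8\iint_{[x,x']\times[y,y']}G^2\,d\nu_2\,.
\end{equation}
\end{lemma}

\begin{proof}
For $|s|<1$ put $L_s(x,y):=\ln\det(1-sK(x,y))$ and $R_s(x,y):=(1-sK(x,y))^{-1}$. By \eqref{eq:K}, both are absolutely continuous in each variable, and
\begin{align*}
L_s(x,y')-L_s(x,y)&=2s\int_y^{y'}\langle\varphi(\eta),R_s(x,\eta)\varphi(\eta)\rangle\,d\eta\,,\\
R_s(x',\eta)-R_s(x,\eta)&=2s\int_x^{x'}R_s(\xi,\eta)\,\varphi(\xi)\varphi(\xi)^*\,R_s(\xi,\eta)\,d\xi\,.
\end{align*}
Since $R_s$ is Hermitian, the left side of \eqref{eq:mixed} with $L_s$ in place of $F$ equals
\[
4s^2\int_x^{x'}\!\!\int_y^{y'}\big|\langle\varphi(\eta),R_s(\xi,\eta)\varphi(\xi)\rangle\big|^2\,d\eta\,d\xi\,.
\]
By \eqref{eq:f12}, $F$ differs from $2\int_{-1}^1(1-s^2)^2L_s\,ds$ by a constant. Integrating over $s$ and comparing with \eqref{eq:G} gives the claim.
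\end{proof}

According to \eqref{eq:point}, $a$ is comparable to $\sqrt G$ only where $F$ is close to a value fixed by $G$. But a function with a large mixed derivative cannot stay close to a fixed value on a large set. The next lemma makes this precise. It is a variant of the sublevel set estimates of Carbery, Christ and Wright \cite{CCW}, with the lower bound on the mixed derivative assumed only on the set itself.

\begin{lemma}\label{lem:level}
Let $E\subset\T$ be a Borel set on which $G\ge t>0$ and on which the values of $F$ lie in an interval of length one. Then for all Borel sets $Y,Z\subset\R$,
\begin{equation}\label{eq:level}
\nu_2\big(E\cap(Y\times Z)\big)\le t^{-2/3}\,\nu(Y)^{2/3}\,\nu(Z)^{2/3}\,.
\end{equation}
If $\phi\ge0$ vanishes outside a Borel set $X$ with $\nu(X)=n$, and $\int\phi^2\,d\nu\le1$, then
\begin{equation}\label{eq:level2}
\iint_E\phi(x)\phi(y)\,d\nu_2\le\min\big\{n,\ 16\,t^{-2/3}n^{1/3}\big\}\,.
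\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:level} we may assume that $E\subset Y\times Z$. Fix $x<x'$ in $Y$ and let
\[
T:=\{y:\ (x,y)\in E\text{ and }(x',y)\in E\}\,.
\]
If $y<y'$ lie in $T$, then $x<x'<y<y'$, and all four corners of $[x,x']\times[y,y']$ belong to $E$. The left side of \eqref{eq:mixed} is then at most $2$, so the part of $E$ in this rectangle has measure at most $1/(4t^2)$. Let $y$ and $y'$ approach the infimum and supremum of $T$. As $\nu$ has no atoms, we obtain
\[
\nu_2\big(E\cap([x,x']\times T)\big)\le\frac1{4t^2}\,.
\]
Integrate this with respect to $\nu_2$ over the pairs $x<x'$ in $Y$. Writing $E^y:=\{x:(x,y)\in E\}$, the left side becomes the measure of all $(x,x'',x',y)$ such that $x<x''<x'$ lie in $E^y$. Thus
\[
\frac16\int_Z\nu(E^y)^3\,d\nu(y)\le\frac{\nu(Y)^2}{8t^2}\,.
\]
H\"older's inequality in $y$ gives \eqref{eq:level}.

The first bound in \eqref{eq:level2} is the Cauchy--Schwarz inequality. For the second, write $\phi=\int_0^\infty1_{\{\phi>s\}}\,ds$ and note that $\nu(\{\phi>s\})\le\min\{n,s^{-2}\}$. By \eqref{eq:level}, the left side of \eqref{eq:level2} is at most
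\[
t^{-2/3}\Big(\int_0^\infty\min\{n,s^{-2}\}^{2/3}\,ds\Big)^2=t^{-2/3}\big(4n^{1/6}\big)^2\,.\qedhere
\]
\end{proof}

It remains to sum over the level sets of $G$ and $F$.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:rigid}]
The kernel $\gamma(x,y)$ vanishes where $\varrho(x)\varrho(y)=0$, so \eqref{eq:main} is trivial if $\nu(X)=0$. It therefore suffices to prove \eqref{eq:rigid}, and we may take $\|\psi\|_2=1$.

Put $\phi:=|\psi|/\sqrt\varrho$ on $X\cap\{\varrho>0\}$ and $\phi:=0$ elsewhere, so that $\int\phi^2\,d\nu\le1$. Let $W(x,y)$ denote the exponential factor in \eqref{eq:rigid}. Since $|\gamma|$ is symmetric, the left side of \eqref{eq:rigid} equals
\begin{equation}\label{eq:lhs}
2\iint_\T\phi(x)\phi(y)\,a(x,y)\,W(x,y)\,d\nu_2\,.
\end{equation}
Points with $G=0$ do not contribute. Elsewhere,
\[
\Big|\Sigma-\frac{\ln n}{\pi^2}\Big|\le\Big|\Sigma+\frac{\ln G}{\pi^2}\Big|+\frac{|\ln(nG)|}{\pi^2}\,,
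\]
so \eqref{eq:point} implies
\[
aW\le C\sqrt G\,\exp\Big(-\frac1{48}|F+\kappa\ln G|+\frac1{12}|\ln(nG)|\Big)\,.
\]
Partition $\T\cap\{G>0\}$ into the sets
\[
E_{jk}:=\big\{e^j\le nG<e^{j+1}\,,\ \ k\le F+\kappa(j-\ln n)<k+1\big\}\,,\qquad j,k\in\mathbb Z\,.
\]
On $E_{jk}$ we have $k\le F+\kappa\ln G<k+2$, and hence
\[
aW\le Cn^{-1/2}\,e^{j/2+|j|/12}\,e^{-|k|/48}\,.
\]
Lemma~\ref{lem:level} applies to $E_{jk}$ with $t=e^j/n$ and gives
\[
\iint_{E_{jk}}\phi(x)\phi(y)\,d\nu_2\le16\,n\min\{1,e^{-2j/3}\}\,.
\]
Thus \eqref{eq:lhs} is at most
\[
C\sqrt n\;\sum_{k\in\mathbb Z}e^{-|k|/48}\;\Big(\sum_{j<0}e^{5j/12}+\sum_{j\ge0}e^{-j/12}\Big)\le C\sqrt n\,.\qedhere
\]
\end{proof}

\section{Proof of the absence of fragmentation}\label{sec:frag}

Theorem~\ref{thm:frag} requires a bound on level sets that is linear in $N$. Say that two pairs $x<y$ and $x'<y'$ \emph{cross} if $x<x'<y<y'$ or $x'<x<y'<y$. The proof of the next lemma adapts the probabilistic proof of the crossing number inequality, due to Chazelle, Sharir and Welzl (see \cite{AZ}).

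\begin{lemma}\label{lem:cross}
If $G\ge t>0$ and $F\le M$ on a Borel set $E\subset\T$, then $\nu_2(E)\le3N\sqrt M/t$.
\end{lemma}

\begin{proof}
We have $K(z,z)=1$ and $K(-\infty,z)=-K(z,\infty)$. Since $f_{p_2}$ is even and vanishes at $1$, it follows that $F(z,z)=0$ and $F(-\infty,z)=F(z,\infty)$. Apply Lemma~\ref{lem:mixed} to the quadruples $(-\infty,x,x,y)$ and $(x,y,y,\infty)$ and add the results. This gives
\begin{equation}\label{eq:cross}
F(x,y)=4\iint_{(x',y')\text{ crosses }(x,y)}G^2\,d\nu_2\,.
\end{equation}
Let $b:=\nu_2(E)$, which we may assume positive. Let $Q$ be the $\nu^{\otimes4}$-measure of the set of quadruples $x<x'<y<y'$ with $(x,y)\in E$ and $(x',y')\in E$. By \eqref{eq:cross}, the pairs in $E$ that cross a given pair in $E$ have measure at most $M/(4t^2)$. Hence
\begin{equation}\label{eq:Q}
Q\le\frac{bM}{8t^2}\,.
\end{equation}

For a lower bound on $Q$, choose $\ell$ independent points with law $\nu/N$, and join two of them by an edge if they form a pair in $E$. A graph on $\ell$ ordered points with no crossing edges is outerplanar, so it has at most $2\ell$ edges. Deleting one edge for each crossing, we see that the number of edges is at most $2\ell$ plus the number of crossings. In expectation,
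\[
\ell(\ell-1)\,\frac b{N^2}\le2\ell+\ell^4\,\frac Q{N^4}\,.
\]
Take $\ell=\lceil4N^2/b\rceil+1$. Since $b\le N^2/2$, we have $\ell\le5N^2/b$, and therefore $2\le125\,N^2Q/b^3$. Together with \eqref{eq:Q} this gives $b^2\le\frac{125}{16}N^2M/t^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frag}]
We have $\tr\gamma^2=2\iint_\T a^2\,d\nu_2$, and by \eqref{eq:point},
\[
a^2\le CG\,e^{-|F+\kappa\ln G|/24}\,.
\]
The region $G<1/N$ contributes at most $CN$. Since $G\le2$, the rest of $\T$ is covered by the sets
\[
\big\{e^{-j}\le G<e^{1-j}\,,\ \ k\le|F+\kappa\ln G|<k+1\big\}
\]
with integers $0\le j\le1+\ln N$ and $k\ge0$. On such a set $F\le j+k+1$, so by Lemma~\ref{lem:cross} its measure is at most $3Ne^j\sqrt{j+k+1}$. Consequently,
\[
\tr\gamma^2\le CN+CN\sum_{0\le j\le1+\ln N}\ \sum_{k\ge0}e^{-k/24}\sqrt{j+k+1}\le CN(1+\ln N)^{3/2}\,.
\]
The bound \eqref{eq:frag} follows from $\lambda_1+\dots+\lambda_k\le(k\tr\gamma^2)^{1/2}$.
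\end{proof}

\appendix

\section{Appendix: Proof of the corollaries}\label{app}

\begin{proof}[Proof of Corollary~\ref{cor:mix}]
In a mixture, $\gamma$ and $\nu$ are the averages of the corresponding quantities of the components. So \eqref{eq:main} follows from the triangle inequality and concavity of the square root. The Gibbs state is a mixture of eigenstates of the form \eqref{eq:state}, and the time evolution preserves this form. This proves the first two items.

Given orthonormal orbitals in $\ell^2(\mathbb Z)$, extend them to functions that are constant on each cell $(m-1,m]$. The determinant in \eqref{eq:state} then vanishes whenever two coordinates lie in the same cell. Thus $\Psi$ is constant on products of cells, where it equals the lattice wave function. The kernel $\gamma$ is accordingly the step function formed by the lattice density matrix, and Theorem~\ref{thm:main}, applied to step functions $\psi$, is the lattice statement. The Jordan--Wigner transformation \cite{LSM} identifies the chain in the third item with free fermions, and it maps Slater determinants to these lattice states.
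\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mom}]
The bound \eqref{eq:decay} is \eqref{eq:main} with $X=I$ and $\psi=1_I$.

For the second statement, let $k_0$ be the center of the momentum interval. Put $R:=1/\delta$ and $\psi_y(x):=e^{ik_0x}1_{[y,y+R]}(x)$. The operator
\[
B:=R^{-2}\int_\R|\psi_y\rangle\langle\psi_y|\,dy
\]
has kernel $R^{-2}e^{ik_0(x-x')}(R-|x-x'|)_+$. In momentum space it is multiplication by $(\sin q/q)^2$ with $q=(k-k_0)R/2$, which is at least $\frac12$ for $|k-k_0|\le\delta/2$. The number to be estimated is therefore at most $2\tr B\gamma$.

The function $y\mapsto\nu([y,y+R])$ has integral $NR$ and is supported in an interval of length $L+R$. By \eqref{eq:main} and the Cauchy--Schwarz inequality,
\[
\tr B\gamma\le\frac CR\int_\R\sqrt{\nu([y,y+R])}\,dy\le\frac CR\sqrt{NR\,(L+R)}=C\sqrt{N(1+L\delta)}\,.\qedhere
\]
\end{proof}

\end{document}
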